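\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\pop}{\partial\bar\partial}
\newcommand{\bS}{\overline S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Regularity of weak geodesics]{The regularity of a weak K\"ahler geodesic is decided near its end points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Darvas and Lempert showed that on certain symmetric K\"ahler manifolds the weak geodesic between two smooth K\"ahler potentials can have discontinuous complex Hessian. We characterize, on any compact K\"ahler manifold, the geodesics for which this happens. If the metrics along a weak geodesic are uniformly positive near its two end points, then the geodesic is of class $C^2$ and all its metrics are positive. In particular this holds whenever the complex Hessian is continuous. We deduce that continuity fails for a $C^0$--open and dense set of end points, and we find the exact form of the Darvas--Lempert obstruction in every dimension.
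\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega_0)$ be a connected compact K\"ahler manifold of dimension $m\geq1$, and
$$\cH=\{v\in C^\infty(X):\omega_0+i\pop v>0\}.$$
By Semmes \cite{S}, the geodesics of Mabuchi's metric \cite{M} on $\cH$ are described by a Monge--Amp\`ere equation. Write $s=\sigma+it$ for the variable in the strip $S=\{0<t<1\}$, and $\omega$ for the pullback of $\omega_0$ to $\bS\times X$. The weak geodesic from $0$ to $v\in\cH$ is the continuous $\omega$--plurisubharmonic function $u(s,x)=u_t(x)$, independent of $\sigma$, such that
\begin{equation}\label{MA}
(\omega+i\pop u)^{m+1}=0,\qquad u_0=0,\qquad u_1=v.
\end{equation}
It exists and is unique, and $\pop u$ is bounded, by Chen \cite{C} and B\l ocki \cite{Bl}. Chu, Tosatti and Weinkove \cite{CTW} proved that $u\in C^{1,1}(\bS\times X)$. We put $\omega_t=\omega_0+i\pop u_t$.

Let $C^{\pop}(\bS\times X)$ be the class of continuous functions whose $\pop$ is represented by a form continuous on $\bS\times X$. Improving on Lempert and Vivas \cite{LV}, Darvas and Lempert \cite{DL} proved that $u\notin C^{\pop}(\bS\times X)$ for some $v$, provided $X$ has a holomorphic isometric involution with an isolated fixed point. Darvas \cite{Da} removed the symmetry for $C^3$ solutions of constant rank. Recently Xiao and Yao \cite{XY} constructed, on every $X$, weak geodesics whose forms $\omega_t$ degenerate; see also \cite{GS}. In the other direction, $u$ is regular if $v$ is small in $C^5$ \cite{CFH}, and the $\omega_t$ are uniformly positive if $v$ is small in $C^2$ \cite{H1}.

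Loss of regularity and loss of positivity are on the face of it different phenomena. We show that they always occur together, and that they can be detected arbitrarily near the end points.

\begin{theorem}\label{main}
For any $(X,\omega_0)$ and $v\in\cH$ the following are equivalent:
\begin{enumerate}
\item[(i)] $u\in C^{\pop}(\bS\times X)$;
\item[(ii)] there is a $c_0>0$ such that $\omega_t\geq c_0\omega_0$ whenever $\min(t,1-t)\leq c_0$;
\item[(iii)] $u\in C^2(\bS\times X)$, and $\omega_t>0$ for all $t\in[0,1]$.
\end{enumerate}
If they hold, the kernel of $\omega+i\pop u$ is tangent to a foliation of $\bS\times X$ by graphs of holomorphic maps $\bS\to X$.
\end{theorem}

The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are immediate, and the second only uses the continuity of $\pop u$ at points of $\partial S\times X$. The content is (ii)$\Rightarrow$(iii), where nothing is assumed about intermediate times. Chen, Feldman and Hu \cite{CFH} expect nondegenerate weak geodesics to have higher regularity, and suggest that nondegeneracy near the end points should suffice. Theorem \ref{main} confirms this at the level of $C^2$. We do not discuss regularity beyond $C^2$.

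The first consequence is that the conclusion of \cite[Theorem 1.1]{DL} needs no symmetry, and is typical.

\begin{theorem}\label{generic}
On any $(X,\omega_0)$, the set of $v\in\cH$ with $u\notin C^{\pop}(\bS\times X)$ contains a subset of $\cH$ that is open in the $C^0$ topology and dense in the $C^{1,\alpha}$ topology, for every $\alpha<1$.
\end{theorem}

Density fails in the $C^2$ topology, by \cite{H1} and Theorem \ref{main}. The second consequence identifies the obstruction at a fixed point.

\begin{theorem}\label{jets}
Let $x_0$ be an isolated fixed point of a holomorphic isometric involution $\iota$ of $X$. Let $Q_0$ be the Hermitian form of $\omega_0$ on $T_{x_0}X$, and $q$ a real quadratic form there. There is an $\iota$--invariant $v\in\cH$ with quadratic Taylor term $q$ at $x_0$ and with $u\in C^{\pop}(\bS\times X)$ if and only if, for some complex quadratic form $B$, both $Q_0+\Re B$ and $Q_0+q+\Re B$ are positive definite.
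\end{theorem}

Write $q=q^{1,1}+\Re q^{2,0}$. The necessary condition of \cite{DL} is $|q^{2,0}|\leq2Q_0+q^{1,1}$. For $m=1$ ours is the corresponding strict inequality, while for $m\geq2$ it is substantially stronger. For example, take $Q_0=|h|^2$ and $q=48|h_1|^2+2\lambda\Re h_1h_2$. The inequality allows $|\lambda|\leq10$. Averaging $B$ over the rotations $(e^{i\varphi}h_1,e^{-i\varphi}h_2)$ shows that the true range is $|\lambda|<8$.

We prove Theorem \ref{main} by a continuity method whose parameter is the value $\tau$ of $\partial u/\partial t$, a function constant on the leaves of the Monge--Amp\`ere foliation \cite{BK}. Supposing that $u$ is regular where $\partial u/\partial t<\tau$, we estimate the leaves there in Section 3. The key point is that they separate at a rate $e^{\theta|\sigma|}$ with $\theta<\pi/2$. Errors propagating along a strip of width $1$ decay like $e^{-\pi|\sigma|}$, and in Section 4 the inequality $2\theta<\pi$ carries the regularity past the level $\tau$. This use of a gap between rates resembles the construction of center manifolds in \cite{BC}. Section 5 contains the two applications.

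\section{Generalities}

Put $H=\partial u/\partial t$ and $H_t=H(it,\cdot)$. The function $H$ is Lipschitz, independent of $\sigma$, and nondecreasing in $t$; we also write it as $H(t,x)$. A \emph{chart} consists of holomorphic coordinates $z$ on an open subset of $X$ and a potential $w$ of $\omega_0$ there. It is \emph{normal} at $x$ if $z(x)=0$ and $w=|z|^2+O(|z|^3)$. In a chart we put
$$U=u+w,\qquad \xi=\partial U/\partial z,\qquad \xi\cdot z=\textstyle\sum\xi_jz_j .$$
The function $U$ is maximal: it dominates, on a bounded domain, any plurisubharmonic function that it dominates on the boundary \cite{BT}. For competitors independent of $\sigma$ this applies to the product of $S$ and a ball, as one sees in the variable $e^{is}$.

Following \cite{S,Do}, glue the cotangent bundles of the charts, shifting the fiber coordinate by $\partial(w'-w)$ when $w$ is replaced by $w'$. This gives a complex manifold $Y\to X$ with a holomorphic symplectic form $\varpi=\sum d\xi_j\wedge dz_j$. We fix a Hermitian metric on $Y$. Each $p=(s,x)$ has a lift $\hat p=(z,\xi)\in Y$, and for fixed $t$ the lifts form a Lipschitz section $\Gamma_t\subset Y$.

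A \emph{positive plane} in a tangent space of $Y$ is a real subspace of the form $\{(h,\partial Q(h)):h\in\C^m\}$, where $Q$ is a strictly plurisubharmonic real quadratic form. This notion and the Levi form $A$ of $Q$ do not depend on the chart. A positive plane is totally real of maximal dimension, and on it $\varpi$ equals $2i\Im A$, up to sign. The sections $\Gamma_0,\Gamma_1$ are smooth and have positive tangent planes.

We use two standard \emph{boundary estimates} for holomorphic maps of a half disc, see \cite[Appendix B]{MS}. A map with bounded derivative that sends the diameter into a smooth maximal totally real submanifold is smooth up to the diameter, with bounds for all derivatives on smaller half discs. If a Lipschitz, $\C^{2m}$--valued holomorphic map has boundary values in a smoothly varying maximal totally real subspace, then its $C^k$ norms on smaller half discs are controlled by its $L^2$ norm.

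A \emph{leaf} is a holomorphic map $f$ from a domain in $S$ to $X$ such that $U(s,f(s))$ is harmonic in every chart. We identify $f$ with its graph, and write $\hat f(s)$ for the lift of $(s,f(s))$.

\begin{proposition}\label{leaves}
(a) If $f$ is a leaf, then $\hat f$ is holomorphic and $H$ is constant on $f$. At a point of $f$ where $dU$ is differentiable, $(1,f')$ is in the kernel of $\pop U$.

(b) If weak geodesics $u^k$ converge uniformly to $u$, and $f_k:S\to X$ is a leaf of $u^k$, then a subsequence of $f_k$ converges locally uniformly to a leaf of $u$.
\end{proposition}

\begin{proof}
(a) Let $\gamma(s)=(s,f(s))$ and let $e(s)\in\C^{m+1}$ be holomorphic. The functions $U(\gamma\pm\eps e)-U(\gamma)$ are subharmonic, so $\Re(\partial U(\gamma)\cdot e)$ is harmonic. Taking $e$ constant, and then $s$ times a constant, we see that $\partial U(\gamma)$ is holomorphic. Its component $U_s=-iH/2$ is imaginary, hence constant. The last claim follows by applying $\partial/\partial\bar s$ to $\partial U(\gamma)$.

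(b) It suffices to bound $f_k'$ locally. If there were no bound, Brody's reparametrization would give a nonconstant $g:\C\to X$ and an $s_*\in S$ with $-i\pop u(s_*,g)=g^*\omega_0$. But a bounded subharmonic function on $\C$ is constant.
\end{proof}

The next result is a local maximum property in the sense of S\l odkowski \cite{Sl}.

\begin{proposition}\label{maxpr}
Let $F$ be smooth and strictly plurisubharmonic on an open subset of $S\times Y\times Y$. On a set of pairs $p=(s,x)$, $p'=(s,x')$ defined by $H(p)=\tau$, $H(p')=\tau'$, the function $F(s,\hat p,\hat p')$ has no local maximum. The same holds for functions $F(s,\hat p)$ of one point.
\end{proposition}

\begin{proof}
We treat pairs; for one point omit the primed terms. Suppose there is a local maximum. Use charts around $p$ and $p'$, and put $\zeta=(s,z)$, $\zeta'=(s,z')$. After a small change of $F$ the maximum is strict. Note that $-(H-\tau)^2=\Re(2U_s+i\tau)^2$. Adding large multiples of this term and of its primed analog, we obtain a function
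$$\Psi=F_1(y)+\eta(|\zeta|^2+|\zeta'|^2),\qquad y=(\zeta,\partial U(\zeta),\zeta',\partial U(\zeta')),$$
with $F_1$ smooth plurisubharmonic and $\eta>0$, whose maximum over a small closed ball of unconstrained pairs is not attained on the boundary.

On a ball around $p$ let $U^k$ be the smooth plurisubharmonic solution of $\det(U^k_{j\bar l})=1/k$ whose boundary values are mollifications of $U$ \cite{CKNS}. Then $U^k\to U$ uniformly. The interior estimate of \cite[Theorem 6.7]{BT} bounds the second derivatives of $U^k$ locally, in terms of the $C^{1,1}$ norms of the data, so the convergence is in $C^1_{\rm loc}$. Do the same around $p'$. The corresponding function $\Psi^k$ has a local maximum for large $k$.

At this maximum choose $(1,0)$ vectors $Z_0,\dots,Z_m$, orthonormal for $\pop U^k$, with $Z_0s=\mu>0$ and $Z_js=0$ for $j\geq1$. Choose $Z_j',\mu'$ likewise. Let $L=\sum E\bar E$, where $E$ runs over the constant vectors $Z_0/\mu+Z_0'/\mu'$ and $Z_j/\mu$, $Z_j'/\mu'$, $j\geq1$. These are tangent to the space of pairs. Differentiating the equations gives $Ly=0$ at the point. Moreover
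$$\Theta:=L(|\zeta|^2+|\zeta'|^2)\geq k^{1/(m+1)}(\mu^{-2}+\mu'^{-2}),$$
while $\sum|Ey|^2\leq C\Theta$ and $\sum|\bar Ey|^2\leq C(\mu^{-2}+\mu'^{-2})=o(\Theta)$. In $LF_1(y)$ the Levi form of $F_1$ contributes a nonnegative amount, and the other terms are $O(\sum|Ey||\bar Ey|)=o(\Theta)$. Hence $L\Psi^k>0$ for large $k$, a contradiction.
\end{proof}

Let $\cN\subset\bS\times X$ be the set of points near which, in some chart, $U$ is uniformly convex in $z$. It is relatively open and invariant under real translations of $s$. The following construction of leaves is the one that Yang and You \cite{YY} use for $C^2$ solutions in $\C^2$; see also \cite{BCKR}.

\begin{proposition}\label{local}
Through each point of $\cN\cap(S\times X)$ there passes a unique leaf, over a disc of locally uniform radius. Its slope $a=f'$ is a locally Lipschitz function of the point. If $f,g$ are leaves in a region where $U$ is uniformly convex in $z$, and $\hat g-\hat f=(\Delta z,\Delta\xi)$, then $\Re(\Delta\xi\cdot\Delta z)$ is harmonic and comparable to $|\hat g-\hat f|^2$.
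\end{proposition}

\begin{proof}
The last claim is clear from Proposition \ref{leaves}. With Harnack's inequality and Cauchy's estimate it gives uniqueness and the Lipschitz property, once existence is known.

Shift the variables so that $s=z=\xi=U=0$ at the point. For small $\lambda>0$ the map $T_s(z)=z-\lambda\bar\xi(s,z)$ is a contraction on a ball $|z|\leq r$. Extend it to $\C^m$ by composing with the nearest point projection. On the circle $|s|=\rho$, with normalized measure, let $\Pi$ be the orthogonal projection of $L^2$ on the positive frequencies. The contraction $f\mapsto\Pi T_s(f)$ has a fixed point $f$. As $T_s$ is Lipschitz in $s$, we have $\|f(e^{i\varphi}\cdot)-f\|_2\leq C\rho|\varphi|$. So $f$ extends to a holomorphic function, continuous on the closed disc, with $f(0)=0$ and $|f|\leq C\rho$.

Let $\rho$ be small. Since $\lambda\bar\xi(s,f)=f-T_s(f)$ has no positive frequencies, $\xi(s,f(s))$ has a holomorphic extension $g=O(\rho)$. Let $h$ be the harmonic extension of $U(s,f(s))$ from the circle, and $\ell=h(s)+2\Re g(s)\cdot(z-f(s))$. By convexity $\ell\leq U$ when $|s|=\rho$. When $|z|=r$ we have $U-\ell\geq cr^2-C\rho>0$. Maximality gives $\ell\leq U$ throughout, so $h\leq U(s,f(s))$. The reverse inequality holds by subharmonicity, and $f$ is a leaf.
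\end{proof}

\begin{proposition}\label{upper}
In a normal chart the real Hessian satisfies $D^2_zu\leq o(1)$ as $(t,z)\to0$.
\end{proposition}

\begin{proof}
We use second differences, as in \cite{BT}. For small $r$ and large $C$ the function $\beta=U+Ct$ is at least $|z|^2/2+t$ on $|z|\leq r$. Let $W=(U(s,z+h)+U(s,z-h))/2$. Then $W-U\leq C|h|^2$ everywhere, and $W-U\leq(1+C|z|+C|h|)|h|^2$ when $t=0$. So given $\eta>0$ there is an $N$ such that, for small $h$,
$$W\leq U+(1+\eta+N\beta)|h|^2$$
on the boundary of $S\times\{|z|<r\}$. The left side is plurisubharmonic and the right side is maximal, so the inequality holds inside. Finally, $\beta\to0$ as $(t,z)\to0$.
\end{proof}

The last fact we need is the solution of the problem for convex quadratic data.

\begin{proposition}\label{quad}
Let $\Lambda_0,\Lambda_1\subset\C^{2m}$ be the planes of two positive definite quadratic forms. There is a complex matrix $M$, depending continuously on the forms and with spectrum in $|\Re\nu|<\pi/2$, such that $M\Lambda_0\subset\Lambda_0$, $e^{iM}\Lambda_0=\Lambda_1$, and $e^{sM}\Lambda_0$ is a positive plane for all $s\in\bS$.
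\end{proposition}

\begin{proof}
Let $\rho_j$ be the conjugation of $\C^{2m}$ that fixes $\Lambda_j$. Suppose $\rho_1\rho_0$ has a negative eigenvalue $e^{2i\nu}$, $\Re\nu=\pi/2$, with eigenvector $k$. Then $(z,\xi)=e^{\nu s}k+e^{\bar\nu s}\rho_0k$ lies in $\Lambda_j$ when $t=j$, and we can arrange that it is not identically zero. The function $e^{-\pi s}\xi\cdot z$ is a trigonometric polynomial in $s$. The real part of its constant term is positive if computed on $t=0$, and negative if computed on $t=1$. This is absurd.

So we can put $M=(2i)^{-1}\log(\rho_1\rho_0)$, with the principal branch. Then $M$ commutes with $\rho_0$, and $\rho_1=e^{iM}\rho_0e^{-iM}$. For $J=(z,\xi)=e^{sM}h$, $h\in\Lambda_0$, the function $\Re(\xi\cdot z)-c|J|^2$ is superharmonic, and nonnegative on $\partial S$ if $c>0$ is small. It is $O(e^{\beta|\sigma|})$ with some $\beta<\pi$, so it is nonnegative on $S$ by the Phragm\'en--Lindel\"of principle. In the same way $\Re\varpi(J,J')=0$ for two such functions. Hence $e^{sM}\Lambda_0$ is the plane of a positive definite form.
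\end{proof}

\section{The leaves in a sublevel set}

In this section and the next we assume (ii) of Theorem \ref{main}, and call the region $\min(t,1-t)\leq c_0$ the \emph{collar}. We fix $\tau\in\R$ such that
$$G=\{p\in\bS\times X:H(p)<\tau\}\subset\cN .$$
Constants $c,C$ will not depend on the leaf under consideration.

By Proposition \ref{leaves}(a), almost everywhere in $G$
\begin{equation}\label{kernel}
U_{s\bar z_k}=-\sum_jU_{z_j\bar z_k}a_j,\qquad U_{s\bar s}=\sum_{j,k}U_{z_j\bar z_k}a_j\bar a_k .
\end{equation}
A leaf in $G$ stays in a level set of $H$, which is compact modulo translations. So by Proposition \ref{local} it continues to all of $S$. The slope $a$ is bounded on $G$: in the collar by (ii) and \eqref{kernel}, and elsewhere by Proposition \ref{leaves}(b). By the boundary estimates the lifts $\hat f$ are smooth on $\bS$, with uniformly bounded derivatives of each order.

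A \emph{frame} along a leaf $f:\bS\to X$ is a real vector space $\cJ$, of dimension $2m$, of sections of $\hat f^*TY$ that are smooth on $\bS$ and holomorphic on $S$, with the following properties. The planes $\cJ(s)$ lie in a compact set of positive planes, they are tangent to $\Gamma_t$ when $t=0,1$, and
\begin{equation}\label{frame}
|\nabla J|\leq C|J|,\qquad |J(s)|\leq Ce^{\theta|\sigma-\sigma'|}|J(s')|\qquad(J\in\cJ,\ s,s'\in\bS),
\end{equation}
where $0<\theta<\pi/2$. The compact set, $C$ and $\theta$ will be the same for all leaves.

The interior part of the next lemma is related to the curvature estimates along leaves in \cite{BB,CT}.

\begin{lemma}\label{frames}
Along almost every leaf in $G$ the first variations of the lifted leaves form a frame, and $\cJ(s)$ is tangent to $\Gamma_t$ for all $s$.
\end{lemma}

\begin{proof}
Parametrize the leaves by $x=f(i/2)$. By Proposition \ref{local} and Harnack's inequality the holonomy between interior fibers is locally bi-Lipschitz. Near a point of $G$ over $\partial S$, the positive harmonic function of that proposition bounds the $L^2$ norm of $\hat g-\hat f$ on a half disc by its value at an interior point. Further, $\hat g-\hat f$ satisfies a smooth totally real linear boundary condition. Thus $x\mapsto\hat f$ is locally Lipschitz in every $C^k$ norm on compact subsets of $\bS$.

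By Rademacher's theorem and equicontinuity, for almost every $x$ we can differentiate $\hat f(s)$ in $x$ for all $s$. This gives a space $\cJ$ of sections. For $s\in S$ the plane $\cJ(s)$ is tangent to $\Gamma_t$. It is positive, it is bounded in terms of $\|u\|_{C^{1,1}}$, and its Levi form $A_s$ is at least $c_0\omega_0$ in the collar. The holomorphic functions $\varpi(J,J')$ are imaginary, hence constant. Therefore $\cJ(s)$ has full dimension on $\partial S$ too.

Let $\|J\|_s$ be the $A_s$--length of the projection of $J(s)$ to $TX$. Choose a symplectic basis $e_j,e_j'$ of $\cJ$ for the constant form $\Im A_s$. Let $P$, $P'$ be the matrices whose columns are the projections of the $e_j$, resp.\ $e_j'$. As usual for a complex structure compatible with a symplectic form, $P$ is invertible, $Z=P^{-1}P'$ is symmetric, and
\begin{equation}\label{siegel}
R:=\Im Z=(P^*AP)^{-1},\qquad A^{-1}=(P'P^*-PP'^*)/2i .
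\end{equation}
Thus $R$ is a positive definite harmonic matrix function. Any nonzero $J$ can serve as $e_1$, so comparing $R(s)$ with $R(s')$ for all such bases amounts to comparing the norms $\|\cdot\|_s$ and $\|\cdot\|_{s'}$. By Harnack's inequality these norms are comparable if $|s-s'|\leq\min(t,1-t)/2$. In the collar $\|J\|_s$ is comparable to $|J(s)|$, so near $\partial S$ Cauchy's estimate gives
$$\lambda(s):=\max_{J\neq0}|\nabla J(s)|/|J(s)|\leq C/\min(t,1-t).$$

We claim that $\lambda$ is uniformly bounded near $\partial S$, say near $t=0$. If not, the usual selection of almost maximal points gives leaves and points $s_k$ with $\lambda_k=\lambda(s_k)\to\infty$, and $\lambda\leq2\lambda_k$ on $|s-s_k|\leq\lambda_k^{-1/2}$. Note that $\lambda_k\Im s_k\leq C$. Dilate by $\lambda_k$ about $\Re s_k$. By the boundary estimates a subsequence of the spaces $\cJ$ converges to a space of holomorphic maps of the closed upper half plane to $\C^{2m}$. These maps are not all constant, their boundary values lie in a fixed positive plane, and they satisfy $|dJ/ds|\leq C|J|/(1+t)$. Also \eqref{siegel} persists, with $A^{-1}$ bounded.

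The maps have polynomial growth, so by reflection they are polynomials. By \eqref{siegel}, $A^{-1}$ is a polynomial in $\sigma,t$, bounded on a half plane, and hence constant. Now the trace of $R=P^{-1}A^{-1}(P^{-1})^*$ is harmonic, and is also the squared norm of a holomorphic map. It follows that $P$, $R$ and $P'$ are constant. By the boundary condition all the maps are constant, a contradiction.

Consequently $\|\cdot\|_s$ and $\|\cdot\|_{s'}$ are uniformly comparable for all $s,s'\in\bS$ with $|s-s'|\leq2$. Let $\gamma$ be the logarithm of the squared $\omega_0$--length of the wedge product of the columns of $P$. Its Laplacian is bounded, since $f'$ is, and
$$\log(\det A/\det\omega_0)=-\log\det R-\gamma .$$
On a rectangle $|\sigma-\sigma_0|\leq1$ we can normalize the basis so that $|\log\det R|\leq C$. Then $\gamma\geq-C$ on the rectangle, and $\gamma\leq C$ on its part in the collar. Harnack's inequality gives $\gamma\leq C$ on the segment $\sigma=\sigma_0$. Hence $A_s\geq c\,\omega_0$ for all $s$. This puts the planes $\cJ(s)$ in a compact set and proves the first inequality in \eqref{frame}.

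For the second, take $0\neq y\in\R^m$ and put $r=y^TRy$, $n(\sigma)=\int_0^1r(\sigma+it)\sin\pi t\,dt$. Since $r(\sigma+it)$ is comparable to $n(\sigma)$,
$$n''=\pi^2n-\pi\big(r(\sigma)+r(\sigma+i)\big)\leq4\theta^2n$$
with a uniform $\theta<\pi/2$. So $l=n'/n$ satisfies $l'\leq4\theta^2-l^2$ on all of $\R$, which forces $|l|\leq2\theta$. Hence $R(s)\leq Ce^{2\theta|\sigma-\sigma'|}R(s')$, and \eqref{frame} follows.
\end{proof}

There is a second source of leaves. Suppose $H_0$ has a local minimum at $x$, with value $\tau$. In a normal chart at $x$, convexity in $t$ gives $U-\tau t\geq w\geq|z|^2/2$ for $|z|\leq r$. If $v(x)>\tau$, then maximality would give $U-\tau t\geq\eta t$ with some $\eta>0$, contrary to $H_0(x)=\tau$. Hence $v$ has a local minimum at $x$, with value $\tau$, and $u_t(x)=\tau t$. So the constant map $x$ is a leaf. The quadratic Taylor terms of $w$ and $w+v$ lie between $|h|^2$ and $C|h|^2$. Proposition \ref{quad} therefore provides the frame $\{e^{sM}h:h\in\Lambda_0\}$, with uniform constants.

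Let $\cL$ be the closure, under locally uniform convergence on $\bS$, of the set consisting of these constant leaves and the leaves in $G$. It is compact and translation invariant. Each member is a limit of leaves in $G$, or else is a constant leaf on which $H=\tau$. By the boundary estimates frames pass to limits, so each member has a frame. Let $K\subset\{H\leq\tau\}$ be the union of the graphs of the members of $\cL$.

\begin{lemma}\label{rigid}
Let $\cJ$ be a frame along $f\in\cL$. Suppose $J_*$ is a holomorphic section of $\hat f^*TY$, continuous on $\bS$, tangent to $\Gamma_t$ for $t=0,1$, and $O(e^{\theta|\sigma|})$. Then $J_*\in\cJ$. In particular the frame is unique and contains $\hat f'$.
\end{lemma}

\begin{proof}
A real basis of $\cJ$ is a complex basis of $\hat f^*TY$ at each point. The coefficients of $J_*$ in it are holomorphic, real on $\partial S$, and $O(e^{2\theta|\sigma|})$ by \eqref{frame}. As $2\theta<\pi$, their imaginary parts vanish.
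\end{proof}

Thus $f'$ vanishes identically or nowhere, and $|f'(s)|\leq Ce^{\theta|\sigma-\sigma'|}|f'(s')|$. Denote by $f_p$ the leaf through $p=(s',x)\in G$. Lemmas \ref{frames} and \ref{rigid}, together with \eqref{kernel}, give almost everywhere on $G$
\begin{gather}
|\nabla a|\leq C,\qquad |\partial_t|a||\leq C|a|,\qquad |d_XH|\leq C|a|,\qquad \partial_tH\geq c|a|^2,\label{E1}\\
|d_Xf_p(s)|\leq Ce^{\theta|\sigma-\sigma'|},\qquad |\partial_{t'}f_p(s)|\leq C|a(p)|e^{\theta|\sigma-\sigma'|},\qquad |D_z^2u|\leq Ct,\label{E2}
\end{gather}
the last in any fixed chart. So $a$ and $f_p(s)$ are locally Lipschitz up to $t=0,1$, and the first order bounds can be integrated along any path in $G$. Letting $t\to0$ in \eqref{kernel}, we see that $dH_0$ is obtained from $a$ by a smooth linear isomorphism. In particular the second derivatives of $H_0$ are bounded on $\{H_0<\tau\}$.

The set $G$ may be very irregular, so we need an argument to pass from these infinitesimal bounds to distances between leaves.

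\begin{lemma}\label{chord}
Let $f,g\in\cL$ and $s_0=\sigma_0+it_0$, $0<t_0\leq1$. Then
$$d(f(s),g(s))\leq C(t_0)\,e^{\theta|\sigma-\sigma_0|}\,d(f(s_0),g(s_0)),\qquad s\in\bS.$$
If $f$ is nonconstant, then $H(t,f(s_0))<\tau$ for $t<t_0$.
\end{lemma}

\begin{proof}
Put $x=f(s_0)$, $x'=g(s_0)$, $d=d(x,x')$ and $\alpha=|f'(s_0)|$. Suppose first that $f$ lies in $G$. The segment $[0,t_0]\times\{x\}$ lies in $G$, and by \eqref{E1} $|a|$ is comparable to $\alpha$ on it. Hence $H(t_0-\eta,x)\leq\tau-c\eta\alpha^2$. By passing to limits this proves the last claim.

Follow the shortest geodesic from $x$ to $x'$ at height $t_0-\eta$. If $d\leq\alpha$, then as long as we stay in $G$ we have $|a|\leq C\alpha$, and $H$ grows by at most $C\alpha d$. So there is a $C_1\geq1$ such that, if $\alpha>0$ and $C_1d/\alpha\leq\eta\leq t_0$, the whole geodesic lies in $G$ and
\begin{equation}\label{drop}
H(t_0-\eta,x')\leq\tau-c\eta\alpha^2/2 .
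\end{equation}

For the main inequality we can assume $\alpha\geq|g'(s_0)|$. If $\alpha t_0\leq C_1d$, it follows by integrating the bounds for $f'$ and $g'$, for any $f,g\in\cL$. Suppose $\alpha t_0>C_1d$. Then $f$ is a limit of leaves in $G$, and \eqref{drop} with $\eta=t_0$ shows that $g$ is not a constant leaf of level $\tau$. So by approximation we can assume that both lie in $G$. Take $\eta=C_1d/\alpha$, and join $(t_0,x)$ to $(t_0,x')$ in $G$ by going down by $\eta$, across, and up. On this path $|a|\leq C\alpha$. Integrating \eqref{E2} gives the bound $Ce^{\theta|\sigma-\sigma_0|}(d+\alpha\eta)$, as required.
\end{proof}

Leaves could still collide at $t=0$. This is prevented by (ii).

\begin{lemma}\label{collide}
Let $f\in\cL$ be nonconstant. If $g$ is a leaf over a half disc centered at $0$, with $\hat g$ smooth up to the diameter and $g(0)=f(0)$, then $g'(0)=f'(0)$. If $g\in\cL$, then $g=f$.
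\end{lemma}

\begin{proof}
Use a normal chart at $f(0)$, and let $f_k\to f$ be leaves in $G$. The gradients of $H_0$ at $f_k(0)$ tend to a vector $n\neq0$ determined by $f'(0)$. Along a ray issuing from $f_k(0)$, Taylor's estimate for $H_0$ is valid as long as $H_0<\tau$. In the limit we find that
$$H_0(z)\leq\tau+\langle n,z\rangle+C|z|^2\quad\text{on the ball}\quad D=\{\langle n,z\rangle+C|z|^2<0\},$$
the bracket denoting the real inner product. Integrating \eqref{E2} along the same rays shows that the leaf through $(0,z)$ tends to $f$ as $D\ni z\to0$. So $f(0)$ and $f'(0)$ determine $f$ among the nonconstant members of $\cL$, and the second claim follows from the first.

Put $\phi_\eps(z)=-\eps^{-2}u_\eps(\eps z)$. The gradients of these functions are bounded and uniformly Lipschitz. Along a sequence $\eps\to0$ they converge locally uniformly to the gradient of a function $\phi$ on $\C^m$. By Proposition \ref{upper} $\phi$ is convex, and by (ii) $(\phi_{z_j\bar z_k})\leq(1-c_0)I$.

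As $H$ is Lipschitz, $(\eps,\eps z)\in G$ for small $\eps$ if $\langle n,z\rangle<-C'$, with $C'$ large. By \eqref{E2}, $\phi$ is affine on this half space. Being convex, it is then the sum of an affine function and a function of $\langle n,z\rangle$. Thus $D^2\phi$ has rank at most one, whence $0\leq D^2\phi\leq4(1-c_0)$. In other words, $\nabla\phi/4$ is a contraction.

Let $\alpha=g'(0)$. Along $g$ we have $\xi=\bar\alpha s+O(s^2)$ for real $s$, and so for all $s$. At $s=i\eps$ this gives $\partial u/\partial z=2i\eps\bar\alpha+O(\eps^2)$, that is, $\nabla\phi(i\alpha)=4i\alpha$. The same applies to $f$. A contraction has only one fixed point, so $g'(0)=f'(0)$.
\end{proof}

By Lemmas \ref{chord} and \ref{collide}, each $p=(s,x)\in K$ lies on exactly one member of $\cL$. Let $\Lambda(p)=\cJ(s)\subset T_{\hat p}Y$ be the plane of its frame. By compactness and uniqueness $\Lambda$ is continuous on $K$. The positive planes at a point form a convex set, so we can extend $\Lambda$ to a continuous, translation invariant field of positive planes on $\bS\times X$, tangent to $\Gamma_t$ for $t=0,1$. For nearby points $p=(s,x)$, $p'=(s,x')$ put
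$$\delta=\delta(p,p')=\exp_{\hat p}^{-1}\hat p',\qquad e=e(p,p')=\operatorname{dist}(\delta,\Lambda(p)).$$

\begin{proposition}\label{flat}
For $p,p'\in K$ we have $e=o(|\delta|)$, uniformly as $\delta\to0$.
\end{proposition}

\begin{proof}
Take a sequence of pairs with $0\neq\delta\to0$, over $\sigma=0$. Along a subsequence the leaves $f_k,g_k$ through them converge, necessarily to the same $f\in\cL$. Consider, in charts along $f$, the quotients
$$(\hat g_k-\hat f_k)/d(f_k(i),g_k(i)).$$
By Lemma \ref{chord} and the boundary estimates, a subsequence converges locally uniformly on $\bS$ to a nonzero section as in Lemma \ref{rigid}. This section belongs to the frame of $f$, and therefore vanishes nowhere. So the directions of the $\delta$ approach $\Lambda$.
\end{proof}

\section{The proof of Theorem \ref{main}}

We keep the assumptions of Section 3.

\begin{proposition}\label{fill}
$K=\{H\leq\tau\}$.
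\end{proposition}

\begin{proof}
Clearly $G\subset K$. When $H(\cdot,x)$ takes the value $\tau$, it does so on an interval $[t_-(x),t_+(x)]$. Over this interval the constant map $x$ is a leaf, and $\xi$ is constant on it.

If $H_0(x)=\tau$, then $x$ is a local minimum of $H_0$ or lies in the closure of $\{H_0<\tau\}$. So $x=f(0)$ with $f\in\cL$. Either $f$ is constant, or $t_+(x)=0$ by Lemma \ref{collide}; in both cases the interval lies in $K$. If $H_0(x)<\tau$, then $(it_-(x),x)$ lies on a nonconstant $f\in\cL$ of level $\tau$. For any such $f$, Lemma \ref{chord} gives $t_-(f(\zeta))=\Im\zeta$. It remains to prove that the upper semicontinuous function
$$k(\zeta)=t_+(f(\zeta))-\Im\zeta\geq0$$
vanishes on $\bS$. We already know that it vanishes on $\partial S$.

First we show that $t_+(f(\zeta_0))<1$ for $\zeta_0\in S$. Suppose not, and choose $t_2\in(\Im\zeta_0,1)$ with $t_2>1-c_0$. For $\zeta$ near $\zeta_0$ the function
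$$W(t,\zeta)=U(s,f(\zeta))-U(\zeta,f(\zeta))-\tau(t-\Im\zeta)$$
is plurisubharmonic in $(s,\zeta)$ and nonnegative, and it vanishes when $t=\Im\zeta$. Since $W(1,\zeta_0)=0$, we have $W(1,\zeta)\leq C|\zeta-\zeta_0|^2$. By convexity in $t$, also $\partial_tW(t_2,\zeta)\leq C|\zeta-\zeta_0|^2$. By Kiselman's minimum principle \cite{K},
$$W_\eps(\zeta)=\min_{0\leq t\leq t_2}\big(W(t,\zeta)-\eps t\big)$$
is subharmonic, and $-\eps\leq W_\eps\leq0$ on a fixed disc about $\zeta_0$. For $|\zeta-\zeta_0|<c\sqrt\eps$ it equals $W(t_2,\zeta)-\eps t_2$, whose Laplacian is bounded below by a positive constant, by (ii) and since $f'\neq0$. Jensen's formula gives $c\eps\log(1/\eps)\leq\eps$, which is false for small $\eps$.

Now suppose that $k>0$ somewhere. For small $\eta>0$ the function $k-\eta(\Re\zeta)^2+2\eta(\Im\zeta)^2$ attains its maximum at some $\zeta_0\in S$. Hence there is a holomorphic polynomial $q$ with
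\begin{equation}\label{touch}
t_+(f(\zeta))-\Re q(\zeta)\leq-\eta|\zeta-\zeta_0|^2/2,
\end{equation}
and equality at $\zeta_0$. Put $x=f(\zeta_0)$, $t_1=t_+(x)\in(0,1)$ and $p_1=(it_1,x)$, so that $\hat p_1=\hat f(\zeta_0)$. Complete $\hat f'$ to a basis $\hat f',J_2,\dots,J_{2m}$ of the frame. In a chart, the formula
$$(\zeta,y)\mapsto\hat f(\zeta)+\sum_{j\geq2}y_jJ_j(\zeta)$$
defines holomorphic coordinates on $Y$ near $\hat p_1$.

Let $p=(s,x')$ be near $p_1$ with $H(p)=\tau$, and let $(\zeta,y)$ be the coordinates of $\hat p$. Then $\hat p=\hat g(s')$ with $g\in\cL$ and $\Im s'=t_-(x')$. After translating $g$ we have $s'=\zeta+i\beta$ with $\beta$ real. By the compactness of $\cL$ and Lemma \ref{chord}, $s'\to\zeta_0$ as $p\to p_1$. Proposition \ref{flat}, applied to
$$\hat g(s')-\hat f(s')=\sum y_jJ_j(\zeta)-i\beta\hat f'(\zeta)+O(\beta^2),$$
gives $|\Im y|+|\beta|=o(|y|+|\beta|)$. Thus $\Re(y\cdot y)\geq|y|^2/2$ on $\{H=\tau\}$ near $p_1$.

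On the part of this level set where $y=0$ we have $t\leq t_+(f(\zeta))$. By \eqref{touch} the function $l=t-\Re q(\zeta)$ then satisfies $l\leq-\eta|\zeta-\zeta_0|^2/2$, and so $(t-t_1)^2\leq C|l|$. For small $\eta'>0$ it follows that $l-\eta'\Re(s-it_1)^2$ has a strict local maximum $0$ at $p_1$ on that part. Therefore, for large $N$, the pluriharmonic function
$$t-\Re q(\zeta)-\eta'\Re(s-it_1)^2-N\Re(y\cdot y)$$
vanishes at $p_1$ and is negative where $\{H=\tau\}$ meets a small sphere about $p_1$. Adding a small strictly plurisubharmonic function, we contradict Proposition \ref{maxpr}.
\end{proof}

\begin{proposition}\label{open}
$K\subset\cN$.
\end{proposition}

\begin{proof}
Fix a small $\eps>0$. By Proposition \ref{flat} there is an $r_0>0$ such that $e\leq\eps|\delta|/2$ for pairs in $K$ with $|\delta|\leq r_0$. For $\eta>0$ let $\mathcal P_\eta$ be the set of pairs with $|\delta|\leq r_0$ and $H(p),H(p')\leq\tau+\eta$, and put
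$$r=r(\eta)=\max_{\mathcal P_\eta}\,(e/\eps-|\delta|)\geq0 .$$
It suffices to prove that $r(\eta)=0$ for some $\eta$. Indeed, given $p\in K$, choose a chart in which $\Lambda(p)=\{(h,\bar h)\}$. Near $p$ we then have $|\Delta\xi-\overline{\Delta z}|\leq|\Delta z|/2$ for pairs in a fiber, if $\eps$ is small. This is uniform convexity.

Suppose $r(\eta)>0$ for all $\eta$. Choose a maximizing pair over $\sigma=0$, and let $\delta^*$ be its chord and $\rho=|\delta^*|+r$. At this pair $e=\eps\rho$. By Proposition \ref{fill}, any limit of these pairs as $\eta\to0$ is a pair in $K$ with $e\geq\eps|\delta|$. Hence $\rho\to0$, and along a sequence $\eta\to0$ both points tend to a point on some $f\in\cL$. Below, $o(1)$ refers to this sequence.

Let $R>0$, and consider the rectangle $|\sigma|\leq R$ in $\bS$. By \cite[Theorem 1.2]{F}, the graph of a map to $Y$ that is continuous on a smoothly bounded closed disc and holomorphic inside has a neighborhood in $\C\times Y$ that is fiberwise biholomorphic to an open subset of $\C\times\C^{2m}$. Apply this to $\hat f$, on a disc containing the rectangle. After an affine change in each fiber we get fiber coordinates $b$, holomorphic for $s\in S$ and continuous with their fiber derivatives up to $\partial S$, such that $b=0$ on $\hat f$ and $db$ sends a fixed basis of the frame to the standard basis of $\R^{2m}$. Take this basis orthonormal at $s=0$. By \eqref{frame}, along $\hat f$ both $db$ and its inverse have norm at most $Ce^{\theta|\sigma|}$.

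Write $b(p)$ for $b(s,\hat p)$, and put
$$y=y(p,p')=(b(p')-b(p))/\rho .$$
Let $y^*$ be its value at the maximizing pair. There are constants $\alpha,C_1>0$, independent of $R$, $\eps$ and $f$, such that for small $\eta$
\begin{equation}\label{star}
|y^*|\leq C_1,\qquad|\Im y^*|\geq3\alpha\eps .
\end{equation}
Let $\mathcal D$ be the compact set of pairs with
$$|\sigma|\leq R,\qquad|b(p)|\leq\kappa,\qquad|y-\Re y^*|\leq1,$$
at which $H(p)$ and $H(p')$ have the same values as at the maximizing pair. Fix $\beta\in(2\theta,\pi)$. If $\kappa$ is small enough, depending on $R,\eps,f$, then for small $\eta$ the following hold on $\mathcal D$, with $C_2$ independent of $R,\eps,f$:
\begin{gather}
|\Im y|\leq C_2\eps e^{2\theta|\sigma|};\qquad|\Im y|\leq\alpha\eps\cos(\beta/2)\ \text{ if }t=0,1;\label{imy}\\
\Re\big(b(p)\cdot b(p)\big)\geq|b(p)|^2/2-o(1).\label{reb}
\end{gather}
Indeed, on $\mathcal D$ we have $|\delta|\leq Ce^{\theta|\sigma|}\rho$. So $\mathcal D\subset\mathcal P_\eta$, and $e\leq\eps(|\delta|+r)\leq C\eps e^{\theta|\sigma|}\rho$. For $t=0,1$ we even have $e=O(|\delta|^2)$. Since $db(\Lambda(p))$ is as close to $\R^{2m}$ as we please when $\kappa$ is small, \eqref{imy} follows. Next, \eqref{reb} holds without the error term if $p\in K$, by Proposition \ref{flat}. It holds as stated because the sets $\{H\leq\tau+\eta\}$ decrease to $K$.

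The constants are chosen in the following order. First take $R$ with
$$C_2e^{2\theta R}\leq\alpha\cos(\beta/2)\cosh\beta R .$$
Then take any $\eps$ so small that $m_0=C_2\eps e^{2\theta R}$ satisfies $m_0<1$ and $2m_0^2\leq\alpha\eps$. This determines the sequence of pairs and $f$, and then we choose $\kappa$. With $n=\Im y^*/|\Im y^*|$ put
$$\Psi=n\cdot\Im y-\alpha\eps\Re\cosh\beta(s-i/2)-\Re(y-\Re y^*)^2-2\kappa^{-2}\Re b(p)^2,$$
the squares being taken with the bilinear dot product. This is a pluriharmonic function of $(s,\hat p,\hat p')$. The maximizing pair belongs to $\mathcal D$, and there $\Psi\geq2\alpha\eps-o(1)$ by \eqref{star}. On the other hand,
$$-\Re(y-\Re y^*)^2=2|\Im y|^2-|y-\Re y^*|^2,$$
so that on $\mathcal D$
$$\Psi\leq\alpha\eps+o(1)+\Big[\,|\Im y|-\alpha\eps\cos(\beta/2)\cosh\beta\sigma-|y-\Re y^*|^2-\kappa^{-2}|b(p)|^2\Big].$$
By \eqref{imy} the bracket is nonpositive if $t\in\{0,1\}$, or $|\sigma|=R$, or $|y-\Re y^*|=1$, or $|b(p)|=\kappa$. So for small $\eta$ the maximum of $\Psi$ on $\mathcal D$ is not attained on these faces. This remains true after we add a small multiple of $|s|^2+|b(p)|^2+|b(p')|^2$, in contradiction with Proposition \ref{maxpr}.
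\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (ii). If $\cN\neq\bS\times X$, let $\tau$ be the minimum of $H$ on the complement of $\cN$, which is compact modulo translations. Then $\{H<\tau\}\subset\cN$. Propositions \ref{fill} and \ref{open} give $\{H\leq\tau\}\subset\cN$, a contradiction. Hence $\cN=\bS\times X$.

Now apply Section 3 with $\tau>\max H$. The leaves foliate $\bS\times X$, and $a$ is continuous there. By Proposition \ref{flat} each $\Gamma_t$ is differentiable, with tangent planes $\Lambda$. Thus $D_z^2U$ is continuous on $\bS\times X$, and $\omega_t>0$. Since $U$ does not depend on $\sigma$, the formulas \eqref{kernel} express the remaining second derivatives as continuous functions. So $u\in C^2(\bS\times X)$.
\end{proof}

\section{The proofs of Theorems \ref{generic} and \ref{jets}}

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. As in \cite{Do,LV}, we cut off a quadratic form $q$ by $\chi(\eps\log|z|)q(z)$. The Hessian of this function is $\chi D^2q+O(\eps)$. Note also that if $\psi$ is a continuous $\omega_0$--plurisubharmonic function and $\psi\leq\min(0,v)$, then
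\begin{equation}\label{sandwich}
\psi\leq u_t\leq tv .
\end{equation}

Our obstruction for Theorem \ref{generic} is the absence of leaves, which Ross and Witt Nystr\"om \cite{RW} studied for the problem over a disc.

\begin{proof}[Proof of Theorem \ref{generic}]
Let $\mathcal F$ be the set of $v\in\cH$ for which every point of $S\times X$ lies on a leaf defined on all of $S$. By Theorem \ref{main}, $\mathcal F$ contains every $v$ with $u\in C^{\pop}$. The solution $u$ depends continuously on $v$ in the sup norm, so $\mathcal F$ is $C^0$--closed by Proposition \ref{leaves}(b). We must show that its complement is $C^{1,\alpha}$--dense.

We begin with a model in one variable. Take an even $\phi_1\in C_c^\infty(\C)$, equal to $3\Re z^2$ near $0$, with $|z|^2+\phi_1$ strictly subharmonic. Let $u^1$ be the weak geodesic from $0$ to $\phi_1$ on a large flat torus; it is even. By \cite[Lemma 3.2]{DL}, if $u^1_t(0)$ were linear in $t$, we would have $|\partial_z^2\phi_1(0)|\leq2+\partial_z\partial_{\bar z}\phi_1(0)$, that is, $3\leq2$. So $H^1=\partial u^1/\partial t$ takes uncountably many values on $S\times\{0\}$. Choose one of them, $\tau=H^1(s_0,0)$, whose level set has no interior.

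No leaf $f$ defined on $S$ passes through $(s_0,0)$. Such an $f$ would be nonconstant, so $f\circ\gamma=-f$ for a germ $\gamma$ with $\gamma(s_0)=s_0$ and $\gamma'(s_0)=e^{i\pi/k}$, where $k$ is the order of $f$ at $s_0$. As $H^1$ is even and monotone in $t$, we would have $H^1(t,f(s))=\tau$ for all $t$ between $\Im s$ and $\Im\gamma(s)$. These points fill a set with interior.

In $m$ variables $z=(z_1,z')$, let $\phi=\phi_1(z_1)\chi(|z'|/L-3)$. For large $L$ the function $|z|^2+\phi$ is strictly plurisubharmonic, and $\phi\geq\phi_1-|z'|^2/2$. Choose $\psi\in C_c^\infty(\C^m)$ with $\psi\leq\min(0,\phi)$ and $|z|^2+\psi$ strictly plurisubharmonic; a wide cutoff of a negative constant will do. Let $D$ be a large ball containing the support of $\psi$. Take the tori large enough to contain $\overline D$, resp.\ its slice $z'=0$, and let $u^0$ be the weak geodesic from $0$ to $\phi$.

By \eqref{sandwich}, $u^0$ and $u^1$ vanish off the support of $\psi$, resp.\ of $\psi(\cdot,0)$. Maximality then gives
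$$u^0\geq u^1(s,z_1)-|z'|^2/2\quad\text{on }S\times D,\quad\text{with equality if }z'=0 .$$
Suppose a leaf $f:S\to D$ of $u^0$ passes through $(s_0,0)$. On $f$ the function $(u^1+|z_1|^2+|z'|^2/2)-(u^0+|z|^2)$ is subharmonic and nonpositive, and it vanishes at $s_0$. So it vanishes identically, and $f$ is a leaf of $u^1$ in $z'=0$. We have seen that this is impossible.

Now let $v\in\cH$, normalized by $\min v=0$. Take a smooth convex $\vartheta$ that vanishes on $(-\infty,1]$ and has derivative $1$ on $[2,\infty)$. The functions $\eps\vartheta(v/\eps)$ belong to $\cH$. Their second derivatives are bounded, because $|dv|^2\leq Cv$, so they tend to $v$ in $C^{1,\alpha}$. Hence we can assume that $v\geq0$ and $v=0$ near a point $x_0$. In a normal chart at $x_0$ put
$$v^\eps=v+\eps^2\phi(z/\eps).$$
For small $\eps$ this is in $\cH$, and $v^\eps\to v$ in $C^{1,\alpha}$.

Apply \eqref{sandwich} with $\eps^2\psi(z/\eps)$. It shows that the geodesic $u^\eps$ from $0$ to $v^\eps$ vanishes near $\partial(\eps D)$, so any leaf meeting this sphere is constant. By maximality, $\eps^{-2}(u^\eps+w)(s,\eps z)\to u^0+|z|^2$ uniformly on $\bS\times\overline D$. If $v^\eps\in\mathcal F$ for a sequence $\eps\to0$, then the leaves through $(s_0,x_0)$ stay in $\eps D$. By Montel's theorem their dilates subconverge to a leaf $S\to D$ of $u^0$ through $(s_0,0)$. So $v^\eps\notin\mathcal F$ for all small $\eps$.
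\end{proof}

\begin{proof}[Proof of Theorem \ref{jets}]
Suppose $v$ is invariant and $u\in C^{\pop}$. Then $u$ is invariant, and Theorem \ref{main} applies. The leaf through $(0,x_0)$ is unique, so it consists of fixed points of $\iota$ and is constant. The planes $\cJ(s)$ of its frame are those of the quadratic Taylor terms $\widetilde Q_t$ of $U(it,\cdot)$ at $x_0$.

Choose the chart so that $\widetilde Q_{1/2}=|h|^2$. Then $\widetilde Q_0=Q_0+\Re B$ and $\widetilde Q_1=Q_0+q+\Re B$ for some complex quadratic form $B$. By Schwarz reflection in the line $t=1/2$, the conjugation $(z,\xi)\mapsto(\bar\xi,\bar z)$ maps $\cJ(it)$ to $\cJ(i-it)$. The latter plane is a graph over the $z$--space, so the former is a graph over the $\xi$--space. This means that $\widetilde Q_t$ is nondegenerate for all $t$. By continuity it is positive definite for all $t$, and in particular for $t=0,1$.

Conversely, let $B$ be given. Choose a chart centered at $x_0$ in which $\iota(z)=-z$ and $w=Q_0+\Re B+O(|z|^3)$. Put $v=\chi(\eps\log|z|)q(z)$, which is invariant and supported in $|z|\leq r'=e^{-1/\eps}$. On a fixed ball $|z|\leq r$ both $w$ and $w+v$ are uniformly convex, uniformly for small $\eps$. In particular $v\in\cH$.

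The supremum of the tangent affine functions of $w$ at the points $r'\leq|z|\leq r$ lies below $w$ and $w+v$, and equals $w$ on that shell. By \eqref{sandwich}, $u=0$ outside the ball $|z|<r'$. Proposition \ref{maxpr}, applied to $|\xi|^2$, now gives $|\xi|\leq Cr'$ inside this ball. Here and in the next step we add to the function a small strictly plurisubharmonic term independent of $\sigma$.

Consequently, for small $c$ and $\eps$, the plurisubharmonic function
$$c|z-z'|^2-\Re(\xi-\xi')\cdot(z-z')$$
is nonpositive at pairs with $|z|,|z'|\leq r$ for which $t\in\{0,1\}$, or $|z|=r$, or $|z'|=r$. By Proposition \ref{maxpr} it is nonpositive at all pairs in the ball. Thus $U$ is uniformly convex in $z$ there. (On affine manifolds this preservation of convexity is due to Hu \cite{H2}.) Hence (ii) of Theorem \ref{main} holds, and $u\in C^2(\bS\times X)$.
\end{proof}

\end{document}
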